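\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\newcommand{\ii}{\mathrm{i}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Reduced dynamics for any number of dark soliton stripes\\
in the defocusing nonlinear Schr\"odinger equation: coupling through sound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reduce the transverse dynamics of any number of well-separated dark soliton stripes, with independent positions and velocities, to a tridiagonal system for their snaking amplitudes. The system contains no fitted coefficient and applies at every wavenumber at which the stripes are unstable. We prove error bounds that are uniform in time. On a cylinder with one unstable harmonic, we also prove that the nonlinear solution follows the system up to a small amplitude that is independent of the separation $\Delta$. The stripes are coupled by evanescent sound, with strength $e^{-\kappa\Delta}$, where $\kappa$ is smaller than the inverse soliton width $B$. For black stripes we prove that this order is attained and that it drives a pair towards mirror symmetry. Earlier filament models retain only the overlap $e^{-2B\Delta}$ of the profiles and therefore miss the leading interaction. We also show that a phenomenological dispersion relation proposed for one stripe is an upper bound at every speed. A formal asymptotic calculation extends the reduction to long waves of finite amplitude.
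\end{abstract}

\maketitle

\section{Introduction}

Dark solitons are among the basic excitations of defocusing media, from optical beams~\cite{KLD} to atomic Bose-Einstein condensates~\cite{djf}. Experiments often create several of them at once~\cite{Weller}. In more than one dimension they bend and eventually break into vortices~\cite{Anderson}.

For a single stripe this snaking instability is well understood~\cite{KP}. Kuznetsov and Turitsyn found its long-wave rate and its cutoff wavenumber~\cite{KT}. Later work includes a proof of instability~\cite{RT}, an accurate interpolation of the growth rate~\cite{KaPi}, and a spectral analysis of the Hessian used to construct solitonic vortices~\cite{GP}. Gaidoukov and Anglin carried the long-wave expansion to third order and showed that the unstable mode is dressed by a sound wave~\cite{GA}. Nonlinear filament equations have been obtained from contour dynamics~\cite{contour} and from an adiabatic invariant (AI)~\cite{AI1}.

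Much less is known for several stripes. The AI theory was extended to a mirror-symmetric pair in Ref.~\cite{AI2}. Cisneros-Ake, Carretero-Gonz\'alez and Kevrekidis~\cite{CCK} treated such a pair by a variational approach (VA), with the Lagrangian amended by hand to give the correct cutoff. They left open the case of $N$ stripes with arbitrary positions and velocities, as well as the justification of the amendment. Neither reduction has an error estimate, and in both the stripes interact only through the overlap of their profiles.

Here we let each stripe carry its own sound field. For small undulations this gives a reduction for any $N$ and any velocities, with proved error bounds. It also shows that at large separation the overlap is not the dominant interaction. Projection onto single-pulse modes is familiar from the theory of multi-pulses~\cite{Sandstede}, and we control the remainder with a localized momentum, as in stability proofs for soliton chains~\cite{MMT,BGS}.

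Section~\ref{sec:one} treats one stripe. Section~\ref{sec:N} derives the $N$-stripe equations and proves their validity. Section~\ref{sec:long}, which is formal and is not used in any proof, treats long waves of finite amplitude. Section~\ref{sec:comp} evaluates the coupling for black stripes and compares it with the earlier models, and Sec.~\ref{sec:concl} concludes.

\section{Variational Approach for One Stripe}
\label{sec:one}

We consider the nonlinear Schr\"odinger (NLS) equation
\begin{equation}
\ii u_t+\tfrac12(u_{xx}+u_{yy})-(|u|^2-1)u=0 .
\label{nls}
\end{equation}
A stripe of speed $|v|<1$ is $U_v(x-vt)$, where $U_v=B\tanh Bx+\ii v$ and $B=\sqrt{1-v^2}$. A perturbation $w(x,t)\cos ky$, $k>0$, of a background $U(x,t)$ obeys
\begin{equation}
\ii w_t=\mathcal L_Uw\equiv-\tfrac12w_{xx}+\tfrac12k^2w+(2|U|^2-1)w+U^2\bar w .
\label{lin}
\end{equation}
We use the real product $(f,g)=\mathrm{Re}\int\bar fg\,dx$, its norm $\|\cdot\|$, and the $H^1$ norm $\|\cdot\|_1$. A form is called coercive if it is bounded below by a positive multiple of $\|\cdot\|_1^2$.

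In the frame of one stripe, Eq.~(\ref{lin}) reads $\ii w_t=\mathcal Hw$, with $\mathcal H=\mathcal L_{U_v}+\ii v\partial_x$. Put $w=p+\ii q$, $T=\tanh Bx$, $s=\sech Bx$ and
\[
D=\partial_x+2BT,\qquad H=-\partial_x^2-2B^2s^2 .
\]
Then $Ds^2=0$, $D^*D=-\partial_x^2+4B^2-6B^2s^2$ and $DD^*=H+4B^2$; see Ref.~\cite{WA} for a related factorization. The spectrum of $H$ consists of $[0,\infty)$ and the simple eigenvalue $-B^2$, with eigenfunction $s$. Separating real and imaginary parts and completing the square in $p$ gives
\begin{align}
2(\mathcal Hw,w)&=\|Dp+2vq\|^2+(Hq,q)+k^2\|w\|^2\label{form}\\
&=\big((D^*D+k^2)\tilde p,\tilde p\big)+\big(F(H)q,q\big),\notag
\end{align}
where $\tilde p=p+2v(D^*D+k^2)^{-1}D^*q$ and $F(m)=m+k^2+4v^2k^2/(m+4B^2+k^2)$. We have $F(m)\ge m+k^2$ for $m\ge0$, and $F(-B^2)=-B^2\Phi$ with
\begin{equation}
\Phi=1-\frac{k^2}{B^2}-\frac{4v^2k^2}{B^2(3B^2+k^2)} .
\end{equation}
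This function is decreasing and convex in $k^2$. It vanishes at the known cutoff~\cite{KT}, $k_c^2=B^2-2+2\sqrt{B^4-B^2+1}$. Hence $\mathcal H$ is coercive for $k>k_c$. For $k<k_c$, which we now assume, $\mathcal H$ is invertible with exactly one negative direction, and $0<\Phi\le1-k^2/k_c^2$.

\emph{Growth rate.} The reflection $Rw(x)=-\bar w(-x)$ commutes with $\mathcal H$ and anticommutes with $\ii$. On the subspace $Rw=-w$ the function $q$ is odd, so $\mathcal H\ge k^2/2$ there. Therefore $G=-\ii\mathcal H^{-1}\ii$ is bounded and positive on the subspace $Rw=w$. Define
\begin{equation}
\lambda^2=\sup_{Rw=w}\frac{-(\mathcal Hw,w)}{(Gw,w)}>0 .
\label{ray}
\end{equation}
Since $\mathcal Hs^2=\frac12k^2s^2$ and $\|s^2\|^2=4/(3B)$, the Cauchy-Schwarz inequality gives $(Gw,w)\ge3B(q,s^2)^2/(2k^2)$. In the variable $T$, the Poincar\'e inequality for Legendre's operator states that $(Hq,q)\ge0$ when $(q,s^2)=0$. Subtracting the constant $\frac B2(q,s^2)$ from a general $q$ yields
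\begin{equation}
(Hq,q)\ge-B^3(q,s^2)^2 .
\label{leg}
\end{equation}
As $F(m)\ge\Phi m$ on the spectrum of $H$, it follows that $-2(\mathcal Hw,w)\le\Phi B^3(q,s^2)^2$. Consequently
\begin{equation}
\lambda^2\le\frac{B^2k^2}{3}\,\Phi\le\frac{B^2k^2}{3}\Big(1-\frac{k^2}{k_c^2}\Big).
\label{bound}
\end{equation}

On $Rw=w$, the operator $\mathcal H+\lambda^2G$ is nonnegative and its spectrum reaches $0$. It dominates $\mathcal H$, so by the min-max principle $0$ is a simple isolated eigenvalue. Let $\psi_{\rm e}$ be the eigenfunction and put $\psi^\pm=\psi_{\rm e}\pm\lambda\mathcal H^{-1}(\ii\psi_{\rm e})$. Then $(\ii\psi^-,\psi^+)=2\lambda(G\psi_{\rm e},\psi_{\rm e})>0$, and after normalization
\begin{equation}
\mathcal H\psi^\pm=\pm\ii\lambda\psi^\pm,\qquad\psi^-=R\psi^+,\qquad(\ii\psi^-,\psi^+)=1 .
\label{modes}
\end{equation}
A function $z$ with $(\ii\psi^\pm,z)=0$ is $\mathcal H$-orthogonal to the negative vector $\psi_{\rm e}$. Thus $\mathcal H$ is coercive on such functions, there is no other growing mode, and for some $c_0,K>0$ and all $z\in H^1$,
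\begin{equation}
(\mathcal Hz,z)+K\sum_\pm(\ii\psi^\pm,z)^2\ge c_0\|z\|_1^2 .
\label{coer}
\end{equation}
The inequality below Eq.~(\ref{leg}) also shows that $(\psi^+,s^2)=2\lambda k^{-2}(\ii\psi_{\rm e},s^2)\ne0$. The amplitude of $\psi^+$ therefore measures the displacement of the stripe.

\emph{Sound tail.} Take $v\ge0$; the case $v<0$ follows by reflection. Far from the core, solutions proportional to $e^{\mu x+\lambda t}$ satisfy the Bogoliubov relation
\begin{equation}
\Pi(\mu)\equiv(k^2-\mu^2)(k^2-\mu^2+4)+4(\lambda-v\mu)^2=0 .
\label{bog}
\end{equation}
Here $\Pi(0)>0$. By Eq.~(\ref{bound}) and $k<B$,
\[
\Pi(B)=-B^2(3B^2+k^2)\Phi+4\lambda^2-8\lambda vB<0 .
\]
So there are roots $\kappa\in(0,B)$ and $\mu_2>B$. The other two roots have sum $-\kappa-\mu_2$ and positive product. If they are complex or equal, their real part is below $-\kappa$. If they are real, they are at most $-\kappa$, because $\Pi(-m)\ge\Pi(m)>0$ for $0\le m<\kappa$. Hence all roots have $|\mathrm{Re}\,\mu|\ge\kappa$, and those with equality are simple. The coefficients of $\mathcal H$ converge exponentially, so the asymptotic theory of linear differential equations~\cite{CL} applies. We have proved the following.

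\begin{proposition}
\label{p1}
For $|v|<1$ and $0<k<k_c$, the stripe has exactly one growing mode, and Eqs.~(\ref{bound})--(\ref{coer}) hold. The modes $\psi^\pm$ and their derivatives are $O(e^{-\kappa|x|})$, where $0<\kappa<B$.
\end{proposition}

The right-hand side of Eq.~(\ref{bound}) is exactly the amended dispersion relation of Ref.~\cite{CCK}. That relation is thus a variational upper bound, which explains why it was observed to overestimate the growth. The middle expression is strictly better when $v\ne0$.

\emph{Black stripe.} We shall need to know that the slow tail is actually present. For $v=0$ we have $k_c=1$, and $\psi^+=-P+\ii q$ with $P,q$ even and
\begin{equation}
(D^*D+k^2)P=2\lambda q,\qquad q''+(2s^2-k^2)q=2\lambda P .
\label{black}
\end{equation}
The roots are given by $\kappa^2,\mu_2^2=k^2+2\mp2\sqrt{1-\lambda^2}$, and $\mu_2>2$ by Eq.~(\ref{bound}). Thus, for a real constant $c$,
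\begin{equation}
\psi^\pm=c\,(\ii\mp\tau)e^{-\kappa|x|}+O(e^{-2|x|}),\qquad\tau=\frac{1-\sqrt{1-\lambda^2}}{\lambda}\in(0,1),
\label{tail}
\end{equation}
and this expansion can be differentiated.

Suppose that $c=0$. Up to a nonzero factor, $(P,q)\sim(1,\tau)e^{-\mu_2x}$ as $x\to+\infty$, so $P>0$ and $DP<0$ for large $x$. Let $x_0\ge0$ be the smallest number such that both inequalities hold on $(x_0,\infty)$. On that interval $P/s^2$ decreases.

For $x\ge0$, a solution of $f''+(2s^2-k^2)f=h$ with $f,f'=O(e^{-2x})$ is given by
\[
f(x)=\int_x^\infty N(x,x')h(x')\,dx',\qquad N=\zeta(x)\zeta(x')\int_x^{x'}\zeta^{-2}\ge0,
\]
where $\zeta=(k+T)e^{-kx}$ solves the homogeneous equation. The choice $f=1-T\le s^2$ gives $h=2s^2-k^2(1-T)\ge(2-k^2)s^2$. Hence $\int_x^\infty Ns^2dx'\le s^2/(2-k^2)$. Since $P/s^2$ decreases, Eq.~(\ref{black}) then gives $q\le2\lambda P/(2-k^2)$ on $(x_0,\infty)$. Using $4\lambda^2\le\frac43k^2(1-k^2)$, we find
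\[
(s^2DP)'=s^2(k^2P-2\lambda q)\ge s^2P\Big(k^2-\frac{4\lambda^2}{2-k^2}\Big)>0 .
\]
As $s^2DP\to0$ at infinity, $DP(x_0)<0$; also $P(x_0)>0$. Minimality forces $x_0=0$. But then $P'(0)<0$, although $P$ is even. This contradiction proves:

\begin{proposition}
\label{p2}
For $v=0$ and every $0<k<1$, the constant $c$ in Eq.~(\ref{tail}) is nonzero.
\end{proposition}

\section{Variational Approach for $N$ Stripes}
\label{sec:N}

Fix speeds $v_1,\dots,v_N\in(-1,1)$ and a wavenumber $0<k<\min_jk_c(v_j)$. A subscript $j$ refers to the stripe of speed $v_j$ centered at $X_j(t)$; for example, $U_j=U_{v_j}(x-X_j)$ and $s_j=\sech B_j(x-X_j)$. Let $U_*=\prod_jU_j$ and $\mathcal L_*=\mathcal L_{U_*}$. On a time interval $[0,t_*)$, possibly infinite, we assume that the background $U$ satisfies
\begin{equation}
X_{j+1}-X_j\ge\Delta,\qquad|\dot X_j-v_j|\le\delta,\qquad\|U-U_*\|_{W^{1,\infty}}\le\delta .
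\label{hyp}
\end{equation}
Put
\[
\kappa=\min_j\kappa_j,\quad\epsilon=e^{-\kappa\Delta},\quad\beta=\epsilon+\delta,\quad\lambda_-=\min_j\lambda_j,\quad\lambda_+=\max_j\lambda_j .
\]
Note that $\kappa<B_j$ for all $j$. Constants $C$ depend only on $N$, $k$ and the speeds, and $o(1)$ refers to $\Delta\to\infty$, $\delta\to0$, uniformly in time.

Exact multi-solitons satisfy Eq.~(\ref{hyp}). For distinct speeds they have the form~\cite{ZS,OWY}
\[
U=\frac{\sum_I\alpha_I\Omega_Ie_I}{\sum_I\alpha_Ie_I},\qquad e_I=\prod_{j\in I}e^{2B_j(x-X_j)},\qquad\Omega_I=\prod_{j\in I}(\ii v_j+B_j)\prod_{j\notin I}(\ii v_j-B_j).
\]
Here $I$ runs over the subsets of $\{1,\dots,N\}$, $\dot X_j=v_j$, and $\alpha_I>0$ depends only on the speeds. By shifting the $X_j$ we arrange that $\alpha_I=1$ for $I=\emptyset$ and $I=\{1,\dots,m\}$. Every other $I$ omits some $i$ and contains some $j>i$, so that $e_I/\sum_{I'}e_{I'}\le\epsilon^2$. Since $U_*$ is the same ratio with all $\alpha_I=1$, we may take $\delta=C\epsilon^2$ for as long as the gaps exceed $\Delta$. If $v_1<\dots<v_N$, this holds for all $t\ge0$. A nearly black pair is treated in Sec.~\ref{sec:comp}.

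Our ansatz multiplies the mode of each stripe by the profiles of all the others:
\begin{equation}
w=\sum_ja_j(t)\Psi_j^++z,\qquad(\ii\Psi_j^-,z)=0,\qquad\Psi_j^\pm=W_j\psi_j^\pm,\quad W_j=\prod_{l\ne j}U_l .
\label{ansatz}
\end{equation}
By Proposition~\ref{p1}, the matrix $M_{jl}=(\ii\Psi_j^-,\Psi_l^+)$ is the identity up to $O(\Delta\epsilon)$. The real amplitudes $a_j$ are therefore uniquely defined.

\emph{Amplitude equations.} Define the residuals by $(\ii\partial_t-\mathcal L_*)\Psi_l^\pm=\mp\ii\lambda_l\Psi_l^\pm+\mathcal R_l^\pm$. If $\dot X_l=v_l$, then with $W=W_l$ and $\psi=\psi_l^\pm$,
\[
\mathcal R_l^\pm=(\ii W_t+\tfrac12W_{xx})\psi+W_x\psi_x+(1-|W|^2)W\big(2|U_l|^2\psi+U_l^2\bar\psi\big).
\]
We insert $\partial_xU_m=1-|U_m|^2=B_m^2s_m^2$, the NLS equation for each $U_m$, and the bound $s_m^2s_n^2\le16\epsilon^2$ for $m\ne n$. Allowing also for $\dot X_m-v_m=O(\delta)$, we obtain
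\begin{align}
\mathcal R_l^\pm&=\sum_{m\ne l}\Big(\prod_{n\ne l,m}U_n\Big)\Gamma^\pm_{ml}+O\big((\epsilon^2+\delta)e^{-\kappa|x-X_l|}\big),\label{res}\\
\Gamma_{ml}^\pm&=B_m^2s_m^2\Big\{\partial_x\psi_l^\pm+U_m\big[(2|U_l|^2-1)\psi_l^\pm+U_l^2\overline{\psi_l^\pm}\,\big]\Big\}.\label{Gam}
\end{align}
Moreover $|\Gamma_{ml}^\pm|\le Ce^{-\kappa|X_m-X_l|}e^{-B_m|x-X_m|}$. The same bounds hold for the $x$-derivatives, so $\|\mathcal R_l^\pm\|_1\le C\beta$.

Now pair $\mathcal R_l^+$ with $\Psi_j^-$. A term with $m\ne j$ contributes $O(\epsilon^2)$, because $|\Psi_j^-|\le C\epsilon e^{\kappa|x-X_m|}$ and $\kappa<B_m$. The term $m=j$ contributes $J_{jl}+O(\epsilon^2)$, where
\begin{equation}
J_{jl}=\big(U_l\psi_j^-,\Gamma_{jl}^+\big)=O\big(e^{-\kappa|X_j-X_l|}\big),\qquad l\ne j .
\label{J}
\end{equation}
This integral involves only single-stripe functions and the distance $X_l-X_j$. It is $O(\epsilon^2)$ unless $l=j\pm1$.

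Let $f=(\mathcal L_U-\mathcal L_*)w$, so that $\|f\|_1\le C\delta\|w\|_1$. The remainder satisfies
\[
\ii z_t-\mathcal L_*z=g\equiv f-\sum_l\big[\ii(\dot a_l-\lambda_la_l)\Psi_l^++a_l\mathcal R_l^+\big].
\]
Since $\mathcal L_*$ is symmetric,
\begin{equation}
\frac{d}{dt}(\ii\Psi_j^\pm,z)=\mp\lambda_j(\ii\Psi_j^\pm,z)+(\mathcal R_j^\pm,z)-(\Psi_j^\pm,g).
\label{pair}
\end{equation}
With the lower sign, the constraint in Eq.~(\ref{ansatz}) turns this into
\[
\sum_lM_{jl}(\dot a_l-\lambda_la_l)=\sum_l(\Psi_j^-,\mathcal R_l^+)a_l+(\mathcal R_j^-,z)-(\Psi_j^-,f).
\]
Inverting $M$ gives
\begin{equation}
\dot a_j=\lambda_ja_j+\sum_{l=j\pm1}J_{jl}a_l+O\big((\Delta\epsilon^2+\delta)|a|+\beta\|z\|_1\big).
\label{pre}
\end{equation}
In particular, $\|g\|_1\le C\beta(|a|+\|z\|_1)$.

\emph{Control of the remainder.} Choose a smooth partition $\sum_j\chi_j^2=1$, with $\chi_j=1$ near $X_j$. Its transitions lie within $\Delta/4$ of the midpoints between stripes, and its derivatives are $O(\Delta^{-1})$. Let $\nu=\sum_jv_j\chi_j^2$ and
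\[
Q[z]=(\mathcal L_*z,z)+(\ii\nu z_x,z).
\]
On the support of $\chi_j$, the function $W_j$ is exponentially close to a constant $\omega_j$ of modulus one. With $z_j=\bar\omega_j\chi_jz$, it follows that
\begin{equation}
Q[z]=\sum_j(\mathcal H_jz_j,z_j)+o(1)\|z\|^2,\qquad(\ii\psi_j^\pm,z_j)=(\ii\Psi_j^\pm,z)+o(1)\|z\| .
\label{ims}
\end{equation}
By Eq.~(\ref{coer}), the quantity $Z^2=Q[z]+2K\sum_j(\ii\Psi_j^+,z)^2$ is then equivalent to $\|z\|_1^2$ under the constraint in Eq.~(\ref{ansatz}).

Write $\mathcal L_*=-\frac12\partial_x^2+\mathcal V$. Integration by parts, first for smooth solutions and then by density, gives
\begin{equation}
\dot Q=\big((\mathcal V_t+\nu\mathcal V_x)z,z\big)-\int\nu_x|z_x|^2dx+\frac14\int\nu_{xxx}|z|^2dx+(\ii\nu_tz_x,z)+2Q(z,-\ii g),
\label{Qdot}
\end{equation}
where $Q(\cdot,\cdot)$ is the associated symmetric bilinear form. Because $\nu=v_j$ near $X_j$, we have $\mathcal V_t+\nu\mathcal V_x=o(1)$. The first four terms are thus $o(1)\|z\|_1^2$. In Eq.~(\ref{pair}) with the upper sign, the term containing $\lambda_j$ is a damping. Together with Eq.~(\ref{pre}), this yields
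\begin{equation}
\dot Z\le o(1)Z+C\beta|a|,\qquad
\lambda_-|a|-C\beta(|a|+Z)\le\frac{d|a|}{dt}\le\lambda_+|a|+C\beta(|a|+Z).
\label{ineq}
\end{equation}
For large $\Delta$ and small $\delta$, the combination $Y=Z-(4C/\lambda_-)\beta|a|$ therefore obeys $\dot Y\le\frac12\lambda_-Y$. Hence $Y(t)\le e^{\lambda_-t/2}Z(0)$. Substituting in Eq.~(\ref{pre}), we reach our main result.

\begin{theorem}
\label{t1}
There are $\Delta_0,\delta_0,C>0$, depending only on $N$, $k$ and the speeds, with the following property. If Eq.~(\ref{hyp}) holds with $\Delta\ge\Delta_0$ and $\delta\le\delta_0$, then every $H^1$ solution of Eq.~(\ref{lin}) satisfies, for $0\le t<t_*$,
\begin{align}
\Big|\dot a_j-\lambda_ja_j-\sum_{l=j\pm1}J_{jl}a_l\Big|&\le C(\Delta\epsilon^2+\delta)|a|+C\beta e^{\lambda_-t/2}\|z(0)\|_1,\label{main}\\
\|z\|_1&\le C\beta|a|+Ce^{\lambda_-t/2}\|z(0)\|_1 .\notag
\end{align}
\end{theorem}

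The terms containing $z(0)$ vanish for data of the form $\sum_ja_j\Psi_j^+$. For other data they grow more slowly than any of the snaking modes.

\emph{The nonlinear equation.} Suppose in addition that $U$ solves Eq.~(\ref{nls}), and that
\begin{equation}
2k>\max_jk_c(v_j),\qquad2\lambda_->\lambda_+ .
\label{one}
\end{equation}
For black stripes this means $\frac12<k<1$. We measure a function $\sum_{n\ge0}w_n(x)\cos nky$ by the norm $\sum_n[\|\partial_xw_n\|+(1+n)\|w_n\|]$, written $\|\cdot\|_{\mathcal A}$. It is an algebra norm and controls the supremum. We claim that in this norm the linearized flow from time $t'$ to time $t$ is bounded by $Ce^{(\lambda_++o(1))(t-t')}$. Let $Q_n$ denote $Q$ with $k$ replaced by $nk$.

For $n=1$ the claim follows from Eq.~(\ref{ineq}). For $n\ge2$ every stripe is above its cutoff. Equation~(\ref{ims}) and $Q_n=Q_2+\frac12(n^2-4)k^2\|w\|^2$ show that $Q_n$ is equivalent to $\|w_x\|^2+n^2\|w\|^2$, uniformly in $n$. Equation~(\ref{Qdot}), with $z=w$ and $g=f$, then gives $\dot Q_n\le o(1)Q_n$.

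For $n=0$, fix $0<\sigma<1$ and put
\[
m_j=(\ii W_js_j^2,w),\qquad\mathcal N=Q_0[w]+\sum_jm_j^2+\sigma^2\|w\|^2 .
\]
For large $\Delta$, Eqs.~(\ref{form}), (\ref{leg}) and (\ref{ims}) give $\mathcal N\ge\frac12\sum_jm_j^2+\frac12\sigma^2\|w\|^2$. As $Q_0\ge\frac14\|w_x\|^2-C\|w\|^2$, we also have $\|w\|_1^2\le C\sigma^{-2}\mathcal N$. Equation~(\ref{Qdot}) gives $\dot Q_0=o(1)\|w\|_1^2$. Since $s^2$ is a zero mode of $\mathcal H$ at $k=0$, Eqs.~(\ref{res}) and (\ref{pair}) apply to it with $\lambda=0$ and give $\dot m_j=o(1)\|w\|_1$. Finally,
\[
\frac{d}{dt}\|w\|^2=2Q_0(w,\ii w)+O(\delta)\|w\|^2,\qquad|Q_0(w,\ii w)|\le C\mathcal N^{1/2}\|w\|_1\le C\sigma^{-1}\mathcal N ,
\]
by the Cauchy-Schwarz inequality for $\mathcal N$ and the bound $m_j^2\le2\mathcal N$. Thus $\dot{\mathcal N}\le(C\sigma+o(1))\mathcal N$, with $C$ independent of $\sigma$. Choosing $C\sigma<\lambda_+$ proves the claim.

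Now let $w$ solve Eq.~(\ref{lin}) with $z(0)=0$. Let $u$ solve Eq.~(\ref{nls}) with initial value $U+w\cos ky$, and put $h=u-U-w\cos ky$. While $\|h\|_{\mathcal A}\le|a|\le1$, Duhamel's formula gives
\[
\|h(t)\|_{\mathcal A}\le C\int_0^te^{(\lambda_++o(1))(t-t')}|a(t')|^2dt'\le C|a(t)|^2 .
\]
The last step uses $|a(t')|\le e^{-(\lambda_--o(1))(t-t')}|a(t)|$, from Theorem~\ref{t1}, and Eq.~(\ref{one}). A continuity argument closes the estimate as long as $C|a|\le\frac12$.

\begin{theorem}
\label{t2}
Let $U$ solve Eq.~(\ref{nls}), assume Eqs.~(\ref{hyp}) and (\ref{one}), and let $\Delta$ be large and $\delta$ small. There are $\eta_0,C>0$, independent of $\Delta$, $\delta$ and $t_*$, such that the solutions $u$ and $w$ just defined satisfy
\[
\sup_{x,y}|u-U-w\cos ky|\le C|a(t)|^2\qquad\text{as long as }|a(t)|\le\eta_0 .
\]
\end{theorem}

\section{Variational Approach for Long Waves of Finite Amplitude}
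\label{sec:long}

We next let the stripes be curves $x=X_j(y,t)$ that vary on a scale $L\gg1$, and expand the action to first order in $1/L$. This is a formal expansion, for which we prove no error bound. It is a version for curved stripes of the coupling between a soliton and phonons used in one dimension in Ref.~\cite{GK}.

With $u=\sqrt\rho\,e^{\ii\varphi}$, the Lagrangian density is
\[
-(\rho-1)\varphi_t-\tfrac12\rho|\nabla\varphi|^2-\tfrac12|\nabla\sqrt\rho|^2-\tfrac12(\rho-1)^2 .
\]
Outside the cores the phase $\phi$ varies slowly and $\rho-1\simeq-\phi_t$. The Lagrangian density there reduces to $\frac12(\phi_t^2-|\nabla\phi|^2)$, which contributes $O(1/L)$ per unit length of stripe.

Inside a core we use the soliton profile $(\rho_s,\varphi_s)$ as a function of the normal distance $n$, with $A=\cos\theta$ in place of $v$ and $B=\sin\theta$. To this we add a slowly varying phase. The required integrals are
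\[
\int(\rho_s-1)\,dn=-2B,\qquad\int\rho_s\varphi_s'\,dn=-2AB,\qquad\int(\rho_s-1)\varphi_s'\,dn=2\theta-\sin2\theta ,
\]
and the energy is $\frac43B^3$. The $O(1/L)$ terms containing the curvature or $\theta_t$ are odd in $n$ and integrate to zero. The term linear in the $O(1/L)$ density correction is proportional to $V-A=O(1/L)$, where $V$ is the normal velocity, so it is of second order. The result is
\begin{equation}
\mathcal S=\int\tfrac12(\phi_t^2-|\nabla\phi|^2)\,dx\,dy\,dt+\sum_j\int\Big[(2\theta_j-\sin2\theta_j)V_j-\tfrac43B_j^3+2B_j\langle\phi_t+A_j\phi_n\rangle\Big]d\ell_j\,dt .
\label{action}
\end{equation}
Here $d\ell_j$ is arclength, $\langle\cdot\rangle$ is the average over the two sides, and $\phi$ is constrained to jump by $-2\theta_j$ across stripe $j$. Each stripe has its own position and velocity. Without $\phi$, Eq.~(\ref{action}) describes independent contours~\cite{contour}.

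Consider displacements $\xi_j$ and increments $\vartheta_j$ of $\theta_j$ about straight stripes with a common speed $v$. In the moving frame the quadratic Lagrangian of one stripe is
\[
4B^2\vartheta\xi_t+2B^3\vartheta^2-\tfrac23B^3\xi_y^2+\langle\phi\rangle(2Bv\xi_{yy}-2v\vartheta_t).
\]
At leading order, $\xi_t=-B\vartheta$ and $B\xi_{yy}=3\vartheta_t$. We may therefore replace the last term by $4v\vartheta_t\langle\phi\rangle$. With $\mathcal F=B^2\phi_x+v\phi_t$, and brackets denoting jumps, the equations at each stripe become
\begin{equation}
B\xi_{yy}=3\vartheta_t,\qquad[\phi]=-2\vartheta,\qquad[\mathcal F]=-4v\vartheta_t,\qquad4B^2(\xi_t+B\vartheta)=\langle2\mathcal F+4v\phi_t\rangle .
\label{jump}
\end{equation}
For $\lambda\simeq Bk/\sqrt3$, the wave equation gives the decay rates $\kappa_\pm=(2\pm v)k/(\sqrt3B)$ to the right and left of a stripe, with $\mathcal F=\mp2\lambda\phi$. The jump conditions then fix the emitted amplitudes as $(v\mp1)\vartheta$. The last of Eqs.~(\ref{jump}) shows that the growth rates are the eigenvalues of
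\begin{equation}
\frac{Bk}{\sqrt3}-\frac{k^2}{6B}S,\qquad S_{jj}=1+v^2,\qquad S_{jl}=(1\mp v)^2e^{-\kappa_\pm|X_j-X_l|}\quad(X_j\gtrless X_l).
\label{S}
\end{equation}
Thus a moving stripe drives the stripes behind it more strongly than those ahead. For one shallow stripe, Eq.~(\ref{S}) agrees to this order with the exact Kadomtsev-Petviashvili rate $\lambda^2=\frac13k^2(B^2-2k/\sqrt3)$~\cite{KP,KaPi}.

For nearly black stripes the sound field can be eliminated even when the displacements are of order one. The cubic terms of Eq.~(\ref{action}) then drop out at this order, and
\[
\phi=-\sum_l\mathrm{sgn}(x-\bar X_l)\,e^{-\Lambda|x-\bar X_l|}\vartheta_l
\]
up to piecewise constants. Here $\Lambda$ is the retarded square root of $\partial_t^2-\partial_y^2$, and $\bar X_l$ are the mean positions. The overlap of neighbors adds $16e^{-2d_j}$ to the Lagrangian~\cite{KK,CCK}, where $d_j=X_{j+1}-X_j$ and $e^{-d_j}=O(1/L)$. We obtain the closed system
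\begin{equation}
X_{j,tt}+\tfrac13X_{j,yy}=8\big(e^{-2d_{j-1}}-e^{-2d_j}\big)-\tfrac12\sum_{l=1}^N\Lambda e^{-\Lambda|\bar X_j-\bar X_l|}X_{l,tt},
\label{toda}
\end{equation}
with $d_0=d_N=\infty$. The last term is absent from the earlier filament equations.

\section{Comparison with earlier filament models}
\label{sec:comp}

We return to exact estimates and evaluate Eq.~(\ref{J}) for two neighboring black stripes, at $X_j=0$ and $X_l=d>0$. The tail of $\psi_l^+$ is $\omega=c(\ii-\tau)e^{\kappa(x-d)}$. By Eq.~(\ref{tail}), replacing $\psi_l^+$ by $\omega$ and $U_l$ by $-1$ changes the integrand by at most $Cs^2e^{-\kappa|x|}e^{2(x-d)}$. Hence
\[
J_{jl}=-\big(\psi^-,s^2[\omega'+T(\omega+\bar\omega)]\big)+O(e^{-2d}).
\]
The function $\omega$ solves the far-field equation, so that $s^2[\omega'+T(\omega+\bar\omega)]=(\ii\lambda-\mathcal H)(T\omega)$. We integrate by parts and use $\mathcal H\psi^-=-\ii\lambda\psi^-$. Only the boundary term at $+\infty$ survives, namely $\frac12\mathrm{Re}(\overline{\psi^-}\omega'-\overline{\psi^-}{}'\omega)$. The case $d<0$ follows by reflection, and so
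\begin{equation}
J_{jl}=-\gamma e^{-\kappa|d|}+O(e^{-2|d|}),\qquad\gamma=\kappa c^2(1-\tau^2).
\label{gamma}
\end{equation}
Proposition~\ref{p2} shows that $\gamma>0$ throughout the unstable band.

As a background we take the exact two-soliton solution~\cite{AA}
\[
U=1-\frac{2B_0^2\cosh\varsigma-2\ii v_0B_0\sinh\varsigma}{v_0\cosh2B_0x+\cosh\varsigma},\qquad\varsigma=2v_0B_0t,\quad B_0=\sqrt{1-v_0^2},
\]
with small $v_0>0$. Define $X_2=-X_1=d(t)/2$ by $v_0\cosh B_0d=\cosh\varsigma$. Then $U=\tanh B_0(x-X_1)\tanh B_0(x-X_2)+O(v_0)$ in $W^{1,\infty}$, and $|\dot X_j|\le v_0$. With $\Delta=d(0)$ we have $v_0\simeq2e^{-\Delta}$. So Eq.~(\ref{hyp}) holds for all $t\ge0$, with $v_1=v_2=0$ and $\delta=Ce^{-\Delta}$. For $z(0)=0$, Theorem~\ref{t1} gives
\begin{equation}
\frac{d}{dt}(a_2\mp a_1)=\big(\lambda\pm\gamma e^{-\kappa d(t)}\big)(a_2\mp a_1)+O\big((\Delta e^{-2\kappa\Delta}+e^{-\Delta})|a|\big).
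\label{split}
\end{equation}
Since $\kappa<1$, the error is much smaller than $e^{-\kappa\Delta}|a|$.

If only the right stripe is perturbed, the ratio $r=a_1/a_2$ starts at zero. While $|r|\le2$ it obeys
\[
\dot r=-\gamma e^{-\kappa d}(1-r^2)+O(\Delta e^{-2\kappa\Delta}+e^{-\Delta}),\qquad 0\le d-\Delta\le Ce^{-\Delta}t .
\]
Gronwall's inequality in the slow time $e^{-\kappa\Delta}t$ gives the following.

\begin{theorem}
\label{t3}
Fix $0<k<1$ and $t_1>0$. For the pair above, let $a_1(0)=0$, $a_2(0)\ne0$ and $z(0)=0$. Then, as $\Delta\to\infty$, uniformly for $0<t\le t_1e^{\kappa\Delta}$,
\[
\frac{a_1}{a_2}=-\tanh\big(\gamma e^{-\kappa\Delta}t\big)\Big[1+O\big(\Delta e^{-\kappa\Delta}+e^{-(1-\kappa)\Delta}\big)\Big],\qquad\gamma>0 .
\]
For $\frac12<k<1$, these amplitudes describe the solution of Eq.~(\ref{nls}) in the sense of Theorem~\ref{t2}.
\end{theorem}

In the VA of Ref.~\cite{CCK} and the AI theory of Ref.~\cite{AI2}, every interaction term is of order $e^{-2\Delta}$, up to powers of $\Delta$. Equation~(\ref{split}) shows that the true shift in the growth rate of the mirror-symmetric mode $a_1=-a_2$ is larger by a factor exceeding $e^{\Delta}$, for fixed $k$ and large $\Delta$. The overlap also acts in the opposite direction. It slows this mode, giving $\lambda^2\simeq k^2/3-32e^{-2\Delta}$ in the AI equation without a trap, whereas the sound makes it the fastest.

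The formal Eq.~(\ref{toda}) contains both effects. It predicts that $\lambda^2$ for the mirror mode exceeds that of the in-phase mode by
\[
\frac{2k^3}{3\sqrt3}\,e^{-2k\Delta/\sqrt3}-32e^{-2\Delta}.
\]
The overlap should thus dominate only for $k\lesssim(48\sqrt3)^{1/3}e^{-2\Delta/3}$. The two derivations can be checked against each other. For small $k$, the mode in the core is $q\simeq c$, $P\simeq3\lambda cs^2/k^2$, and the normalization in Eq.~(\ref{modes}) gives $c^2\simeq\lambda/4$. With $\kappa\simeq2\lambda$, Eq.~(\ref{gamma}) becomes $\gamma\simeq k^2/6$, as Eq.~(\ref{S}) requires.

Two published numerical findings point the same way. In Ref.~\cite{CCK}, perturbing one stripe led to approximately mirror-symmetric undulations. In Ref.~\cite{AI2}, the out-of-phase mode of a trapped pair grew faster than the in-phase mode. Both concern moderate separations, so we claim only qualitative consistency.

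\section{Conclusions}
\label{sec:concl}

We have reduced the snaking dynamics of $N$ well-separated stripes with arbitrary velocities to Eq.~(\ref{main}), whose coefficients are computed from single stripes and whose error is controlled uniformly in time. The reduction needs neither mirror symmetry nor a phenomenological term. It identifies evanescent sound as the leading interaction. For black stripes we have determined the exact exponential order and the sign of this interaction. Equation~(\ref{bound}) gives the amended dispersion relation of Ref.~\cite{CCK} a rigorous meaning.

The theorems concern small undulations and large separations, and we have not estimated $\Delta_0$. They do not describe collisions or the formation of vortices. The finite-amplitude equations (\ref{action}) and (\ref{toda}) are formal and are limited to long waves. It would be valuable to justify them, to prove Proposition~\ref{p2} for gray stripes, and to test the predicted crossover between overlap and sound numerically.

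\end{document}
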